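\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Coherent Social Choice and Welfare Measures]{Coherent Social Choice and the Welfare Measures It Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applied welfare analysis summarizes a distribution of compensating variations by one number. \citet{EV} showed that weighted quantiles are the compensating variation of a planner who chooses at random. We ask which other statistics have such a foundation. With income effects, however small, there are none: every statistic supported by Paretian planners with monotone choice probabilities is a weighted quantile. This follows from a general theorem, which assumes neither expected utility nor independence of irrelevant alternatives: any closed convex standard for social choice that such planners can always meet is met by one weighted utilitarian. Without income effects, the unit-free and population-consistent statistics supported by Paretian random utility are the $L^p$-quantiles with $1\le p\le 2$. The median and the mean lie at the two ends of this range.
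\end{abstract}

\maketitle
\tablecontents

\section{Introduction}

Almost every policy makes some people better off and others worse off. How should their gains and losses be combined? The usual answer is to average them, and the usual authority for doing so is \citet{Har}. But the mean compensating variation can recommend a reform and then recommend its repeal \citep{Sci}, and it ignores how the gains are distributed. The median avoids such reversals at the cost of Condorcet cycles.

\citet{EV} propose a way forward: let society choose at random. Their \emph{weighted utilitarian} planner mixes the choice probabilities of the different types of consumers. They characterize this planner among random expected utility maximizers, by requiring that it obey every linear inequality on a menu's choice probabilities that all types obey. They then observe that the payment at which the planner adopts a reform half of the time is a weighted median of the individual compensating variations. Other adoption probabilities give other quantiles.

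This shows that quantiles have a foundation. It does not show that the foundation favors quantiles over anything else. Random choice is flexible, and a different planner might justify a trimmed mean, or a measure that stresses large losses. One may also doubt whether a planner who respects only the ordinary Pareto principle has any reason to be a weighted utilitarian.

We have three results. Call a planner \emph{coherent} if it never chooses a Pareto dominated policy, and if adding options never makes an existing option more likely.

First, weighted utilitarians can meet any standard that coherent planners can meet. A \emph{standard} lists the acceptable choice probabilities on each menu, as a closed convex set that depends on consumers' compensating and equivalent variations. Theorem~\ref{t:one} says that if in each market some coherent planner meets the standard, then a single weighted utilitarian meets it in all markets. The original planners may consult every detail of preferences, so independence of irrelevant alternatives is not imposed on them.

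Second, the foundation singles out quantiles. Fix a concave utility of money that is not linear. Theorem~\ref{t:two} says that if a statistic of the distribution of compensating variation is always the stochastic compensating variation of some coherent planner, then it is a weighted quantile. We impose no other axiom on the statistic.

Third, we treat the case of no income effects, where the mean is also supported. Consider statistics that do not depend on the unit of account and that are consistent when populations are merged. Theorem~\ref{t:three} says that those supported by Paretian random utility, at even odds, are the minimizers of
\[
t\mapsto \E\,|\CV-t|^p,\qquad 1\le p\le 2 .
\]
The median is $p=1$ and the mean is $p=2$. Thus a planner may respond less to the intensity of preference than the mean does, but not more.

Section~\ref{s:mot} gives two examples and Section~\ref{s:model} the model. Section~\ref{s:choice} treats collective choice and Section~\ref{s:welfare} welfare measures. Section~\ref{s:goods} explains the role of the number of goods, and Section~\ref{s:lit} discusses earlier work. The theorems are proved in the appendices.

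\section{Motivating application: summarizing gains and losses}\label{s:mot}

Two groups of equal size have utility $\theta c$, where $\theta$ measures their taste for the good they buy and $c$ is the money left over. Under policy $a$ the first group has $(\theta,c)=(4,1)$ and the second has $(1,8)$. Under policy $b$ the positions are exchanged. Other goods are priced out of reach. In moving from $a$ to $b$, the winners would pay $4$ and the losers must be paid $1$. The same is true in moving from $b$ to $a$. The mean compensating variation is $3/2$ in both directions, yet no planner can choose each of two policies more often than the other.

Now remove income effects and take three equal groups. The median approves the gains $(1,1,-3)$. The statistic with $p=3$, which compares squared gains with squared losses, approves $(3,-2,-2)$. In either case, applying the change three times with the roles rotated leaves everyone worse off. So the existence of cycles does not separate the two statistics. Random choice does: the median is supported by a Paretian random utility, and we shall prove that the other statistic is not.

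\section{General model}\label{s:model}

\head{Consumers and markets.} There is a finite set $I$ of observable types. The set of consumers is $\Omega=I\times[0,1)$, and $P_i$ is Lebesgue measure on the consumers of type $i$. For $\alpha\in\Delta(I)$ let $P_\alpha=\sum_i\alpha_iP_i$. A \emph{step function} is a Borel function on $\Omega$ with finitely many values.

A \emph{market} consists of a finite set $Z$ of goods and utilities $u_j(c|\omega)$, $j\in Z$. Each $u_j$ is Borel in the consumer $\omega$, and continuous and strictly increasing in residual income $c\in\R$. A \emph{policy} is a vector $a\in\R^Z$, where $a_j$ is income less the price of good $j$. Consumers buy one good, so indirect utility is
\[
v(a|\omega)=\max_{j\in Z}u_j(a_j|\omega).
\]
We say that $a$ \emph{dominates} $b$ if $v(a|\omega)>v(b|\omega)$ for every $\omega$.

\head{Compensating variation.} Adding a scalar to a vector means adding it to every coordinate. The compensating variation $\CV(a,b|\omega)$ is the unique $t$ with $v(b-t|\omega)=v(a|\omega)$. It lies between the smallest and largest coordinates of $b-a$, so $\CV(a,b)$ is a bounded Borel function on $\Omega$. The equivalent variation is $-\CV(b,a)$.

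\head{Planners.} A \emph{planner} on a set of policies assigns a probability distribution $\rho(\cdot,D)$ to each finite nonempty menu $D$ from that set. The planner is
\begin{itemize}
\item \emph{Paretian} if $\rho(b,D)=0$ whenever a member of $D$ dominates $b$;
\item \emph{monotone} if $\rho(a,D)\ge\rho(a,D')$ whenever $a\in D\subseteq D'$;
\item \emph{coherent} if it is Paretian and monotone;
\item \emph{rational} if it is Paretian and, on every finite set of policies, its choices maximize a random linear order.
\end{itemize}
Rational planners are coherent. We write $r(a,b)=\rho(a,\{a,b\})$, so that $r(a,a)=1$.

The \emph{weighted utilitarian} $\rho_\alpha$ draws a consumer from $P_\alpha$ and picks that consumer's favorite, breaking ties by a fixed order on policies. It is rational.

\section{Collective choice}\label{s:choice}

List a menu as $(a^1,\dots,a^k)$. Its \emph{welfare data} $d$ record, for each type, the distribution of the matrix $(\CV(a^l,a^m))_{l,m}$. This matrix contains a consumer's ranking of the menu, and money measures of the intensity of every comparison. The menu is \emph{untied} if almost every consumer has a unique favorite in it.

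\begin{definition}
A \emph{standard} assigns to the welfare data $d$ of each untied menu a closed convex set $C(d)$ of probability vectors. A planner \emph{meets} the standard if $(\rho(a^m,D))_m\in C(d)$ for every listing of an untied menu $D$. The standard is \emph{attainable} if, on each finite set of policies in each market, some coherent planner meets it.
\end{definition}

A standard may leave most menus unrestricted. Convexity says that a coin toss between acceptable decisions is acceptable. The axiom of \citet{EV} corresponds to one standard, in which $C(d)$ is the convex hull of the types' choice probabilities. Others might demand that large majorities prevail, or that a reform be adopted when its benefits greatly exceed its costs.

\begin{theorem}\label{t:one}
For any standard, the following are equivalent.
\begin{enumerate}
\item The standard is attainable.
\item There is $\alpha\in\Delta(I)$ such that $\rho_\alpha$ meets the standard in every market.
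\end{enumerate}
\end{theorem}

The planners in (1) need have nothing in common across markets. They may also treat two menus with the same welfare data differently. The planner in (2) has fixed weights and ignores intensities.

To see how much this rules out, take one type and the following requirement. Whenever at least $60\%$ of consumers gain from a reform, and total gains are at least a hundred times total losses by both compensating and equivalent variation, the reform must be adopted with probability at least $0.61$. The weighted utilitarian fails this requirement. Hence there is a market in which every coherent planner fails it.

The proof is in Appendix~\ref{a:one}. Its main idea is that independence of irrelevant alternatives need not be assumed, because it must hold approximately somewhere. In a large grid of policies, Ramsey's theorem finds a subgrid on which binary choice probabilities depend, up to a small error, only on who gains. There, coherence forces them to be nearly additive over groups. We cannot know in advance where the subgrid lies, so we build a market with a copy of each menu of interest at every possible location. Averaging over relabelings of the consumers then equalizes the weights within each type.

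\section{Distributional welfare analysis}\label{s:welfare}

Fix $\tau\in(0,1)$. Following \citet{EV}, the planner's \emph{stochastic compensating variation} is
\[
\CV^{\rho,\tau}(a,b)=\inf\{t: r(a,b-t)\ge\tau\}.
\]
It is the charge for the reform $b$ at which the probability of keeping $a$ reaches $\tau$.

A \emph{welfare measure} is any real function $T$ of a profile $G=(G_i)_{i\in I}$ of distributions with bounded support. For a bounded Borel function $x$ on $\Omega$, we write $T(x)$ for the value of $T$ at the distributions of $x$ under $(P_i)_{i\in I}$.

\begin{definition}
A welfare measure $T$ is \emph{$\tau$-supported} on a class of markets if each market in the class has a coherent planner $\rho$ such that
\[
\CV^{\rho,\tau}(a,b)=T(\CV(a,b))\quad\text{for all policies }a,b.
\]
It is \emph{rationally $\tau$-supported} if these planners can be taken to be rational.
\end{definition}

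Only the reported number is required to depend on the distribution of gains. The planner's choice probabilities may depend on anything.

\subsection{Markets with income effects}

Fix strictly increasing concave functions $w_i:\R\to\R$, one for each type. A \emph{$w$-market} is one in which consumers of type $i$ have the additive utilities
\[
u_j(c|\omega)=w_i(c)+\varepsilon_j(\omega).
\]
We identify $G_i$ with its distribution function and put $G_\alpha=\sum_i\alpha_iG_i$.

\begin{theorem}\label{t:two}
Suppose that no $w_i$ is affine. If $T$ is $\tau$-supported on $w$-markets, then there is a unique $\alpha\in\Delta(I)$ such that, for every $G$,
\begin{equation}\label{e:quant}
\inf\{t:G_\alpha(t)\ge\tau\}\ \le\ T(G)\ \le\ \inf\{t:G_\alpha(t)>\tau\}.
\end{equation}
Conversely, for every $\alpha$, the left side of \eqref{e:quant} is rationally $\tau$-supported on all markets.
\end{theorem}

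The proof is in Appendix~\ref{a:two}. The converse is Proposition~4 of \citet{EV}, and the left side of \eqref{e:quant} is their distributional compensating variation. The two sides agree whenever $G_\alpha$ has a unique $\tau$-quantile. Apart from such ties, the analyst has only the weights left to choose.

The theorem excludes means, trimmed means and averages of several quantiles. It also excludes ordinal measures, such as the median of the medians of three types. It holds however slight the curvature of $w$ is.

\subsection{Markets without income effects}

Now suppose that there is one type and that $w(c)=c$. We call these markets \emph{quasilinear}. A measure $T$ is \emph{unit-free} if $T(\lambda x)=\lambda T(x)$ for all $\lambda>0$. It is \emph{consistent} if $T(\theta G+(1-\theta)G')$ lies weakly between $T(G)$ and $T(G')$ for all $\theta\in[0,1]$. Under a consistent measure, a reform that passes in two regions passes in their union.

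For $p\ge1$ and $\kappa\in(0,1)$, an \emph{$L^p$-quantile of $x$ at level $\kappa$} \citep{Chen} is a minimizer of
\begin{equation}\label{e:loss}
t\mapsto \kappa\,\E(x-t)_+^p+(1-\kappa)\,\E(t-x)_+^p .
\end{equation}
For $p=1$ these are the ordinary quantiles. For $p>1$ the minimizer is unique, and for $p=2$ it is the expectile of \citet{NP}. The smallest minimizer is unit-free. It is also consistent, since it is at most $t$ exactly when the right derivative of \eqref{e:loss} at $t$, which is linear in the distribution, is nonnegative.

\begin{theorem}\label{t:three}
Consider quasilinear markets with one type.
\begin{enumerate}
\item For every $p\in[1,2]$, the smallest $L^p$-quantile at level $\tau$ is rationally $\tau$-supported.
\item Suppose that $T$ is unit-free, consistent and rationally $\tau$-supported. Then there are $p\in[1,2]$ and $\kappa\in(0,1)$ such that $T(x)$ is always an $L^p$-quantile of $x$ at level $\kappa$. If $\tau=1/2$, then $\kappa=1/2$.
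\end{enumerate}
\end{theorem}

Up to ties, this determines the unit-free consistent measures that are rationally supported at $\tau=1/2$, and those that are rationally supported at some $\tau$. We do not determine which levels $\kappa\ne\tau$ can accompany a given $\tau\neq1/2$.

The proof is in Appendix~\ref{a:three}. For $p>1$, the planner in part (1) adopts a reform with gains $x$ with probability
\[
\frac{\E\,x_+^{\,p-1}}{\E\,|x|^{\,p-1}} .
\]
At $p=2$, the odds of adoption equal the ratio of total gains to total losses.

The hard part of the theorem is the bound $p\le2$. We must show that a gain concentrated on a few consumers cannot systematically outweigh a larger total loss spread over the rest. For a planner who maximizes a random weighted sum of gains, this is Markov's inequality. Our planner may use arbitrary orders, with no continuity or separability. The next result shows that the conclusion survives, up to logarithms. Put $k_N=\lfloor N/(\ln N)^3\rfloor$.

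\begin{proposition}\label{p:dilute}
There are numbers $\eta_N\to0$ with the following property for all large $N$. Let $\succ$ be a random linear order on $\Gamma_N=\{-N,\dots,2N\}^N$ such that $z\succ z'$ whenever $z$ exceeds $z'$ in every coordinate. Then there are $a,b\in\Gamma_N$ such that $\Pr(b\succ a)\le\eta_N$ and $b-a$ is a positive multiple of a permutation of $(k_N,-1,\dots,-1)$.
\end{proposition}

To prove it, we assign to each point a nearby indifference threshold, in a way that is usually locally constant. The method for choosing thresholds comes from differential privacy. We then show that a locally constant assignment rarely changes when a single coordinate moves, even by a large amount.

\section{Why many goods?}\label{s:goods}

Our definitions ask a standard or a measure to work in markets with any finite number of goods. Theorem~\ref{t:one} would be false with a fixed bound on that number.

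\begin{proposition}\label{p:goods}
In a market with $n\ge2$ goods, say that $b$ defeats $a$ if the consumers who strictly prefer $b$ to $a$ have $P_\alpha$-measure greater than $1-1/n$. This relation is acyclic.
\end{proposition}

\begin{proof}
In a finite set of policies, select for each good a policy under which that good is cheapest. Every consumer has a favorite among the selected policies. One of them is therefore a favorite of a set of measure at least $1/n$, and it is undefeated.
\end{proof}

A linear order extending this relation gives a rational planner who, in binary choices, always follows such supermajorities. No weighted utilitarian does so. The proposition also has a practical use: with $n$ goods, the test that the lower $\tau$-quantile of compensating variation be positive cannot cycle when $\tau\le1/n$. In particular, the median cannot cycle in binary choice models.

\section{Literature}\label{s:lit}

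The closest work is \citet{EV}, from which we take weighted utilitarian choice and stochastic compensating variation. Their characterization concerns a single society and uses the random expected utility model of \citet{GP}. Theorem~\ref{t:one} asks much less of the planner but ranges over all markets, so neither result contains the other. Theorem~\ref{t:two} supplies the converse to their foundation for quantiles.

Random dictatorship has been derived from Arrow's axioms before. \citet{BS} show that under probabilistic independence of irrelevant alternatives the power of coalitions is subadditive. \citet{McL} shows that it is additive when there are at least six alternatives, and \citet{PP} treat monotone choice from general menus. Their independence axioms correspond to standards that are ordinal and single-valued. Theorem~\ref{t:one} removes both restrictions, and removing the second is what lets us study a statistic without specifying the planner behind it. The additivity step in Lemma~\ref{l:ramsey} follows these papers. The veto theorem of \citet{BD} is a deterministic precursor, and \citet{FG} apply Ramsey theory to deterministic orders on grids.

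\citet{BlD} show that cost-benefit tests based on individual surpluses agree with a deterministic social ordering only under strong restrictions on income effects. Theorem~\ref{t:two} identifies what survives when the ordering may be random. \citet{Cha} characterizes quantiles by assuming ordinal invariance and monotonicity. We derive ordinality from income effects, and the linear weighting of types from coherence.

The passage from consistency to an additive score is a familiar separation argument; see \citet{You} for voting, and \citet{Web} and \citet{BB} for risk measures, where homogeneity is known to give power functions. What is new in Theorem~\ref{t:three} is that random utility allows exactly the range $1\le p\le2$. Our planners for that range use the elimination by aspects of \citet{Tve}. Lemma~\ref{l:select} adapts the recursion on common prefixes by which \citet{BNSV} find an interior point privately. The use of cube neighborhoods to control the influence of single coordinates follows an idea of \citet{KMS}.

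\appendix

\section{Proof of Theorem~\ref{t:one}}\label{a:one}

Since $\rho_\alpha$ is coherent, (2) implies (1). We prove the converse.

\subsection{Preliminary lemmas}

Write $a\trianglerighteq b$ if $a$ equals or dominates $b$, and let $[n]=\{1,\dots,n\}$.

\begin{lemma}\label{l:sand}
Let $\rho$ be coherent and $a\in D$. If $a\trianglerighteq a^-$, and $b^+\trianglerighteq b$ for all $b\in D\setminus\{a\}$, then $\rho(a,D)\ge r(a^-,b^+)$.
\end{lemma}

\begin{proof}
If $b^+\in\{a,a^-\}$, then $a$ dominates the rest of $D$ and $\rho(a,D)=1$. Otherwise let $D'=D\cup\{a^-,b^+\}$. Every member of $D'$ other than $a$ and $b^+$ is dominated, so
\[
\rho(a,D)\ge\rho(a,D')=1-\rho(b^+,D')\ge1-r(b^+,a^-)=r(a^-,b^+).\qedhere
\]
\end{proof}

We use the product Ramsey theorem \citep[Section 5.1]{GRS}. For all $n$, $k$ and $m$ there is $N$ such that, whenever the $n$-tuples of two-element subsets of $[N]$ are colored with $m$ colors, there are $k$-element sets $A_1,\dots,A_n\subseteq[N]$ for which all tuples $(B_1,\dots,B_n)$ with $B_g\subseteq A_g$ have the same color.

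\begin{lemma}\label{l:ramsey}
For all $n$ and $\delta>0$ there is $N$ with the following property. Let $\rho$ be coherent on $[N]^n$, where dominance means being larger in every coordinate. Then there are nine-element sets $A_g\subseteq[N]$ and a probability measure $\beta$ on $[n]$ such that
\[
|r(z,z')-\beta(\{g:z_g>z'_g\})|\le\delta
\]
whenever $z,z'\in\prod_gA_g$ differ in every coordinate.
\end{lemma}

\begin{proof}
Fix $\eta>0$. A tuple $(B_g)$ and a set $S\subseteq[n]$ determine a pair $z,z'$ with $\{z_g,z'_g\}=B_g$ and $S=\{g:z_g>z_g'\}$. Color the tuple by the $2^n$ numbers $r(z,z')$, each rounded down to a multiple of $\eta$. Ramsey's theorem gives nine-element sets $A_g$ and a function $\mu:2^{[n]}\to[0,1]$ such that $|r(z,z')-\mu(S)|\le\eta$ for all such pairs in $\prod_g A_g$. The Pareto property gives $\mu(\emptyset)=0$. Relabel each $A_g$ as $[9]$, in increasing order.

Let $S_1,S_2,S_3$ partition $[n]$, with empty parts allowed. Define three points by setting $(z_g^1,z_g^2,z_g^3)$ equal to
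\[
(8,2,5)\text{ on }S_1,\qquad(5,8,2)\text{ on }S_2,\qquad(2,5,8)\text{ on }S_3 .
\]
Let $D=\{z^1,z^2,z^3\}$. With indices modulo three, $z^l_g>z^{l+1}_g$ exactly on $S_l$. Monotonicity gives $\rho(z^l,D)\le\mu(S_l)+\eta$. Next apply Lemma~\ref{l:sand} with $a^-=z^l-1$, and with $b^+$ equal to one plus the coordinatewise maximum of the other two points. These differ in every coordinate, and $a^-_g>b^+_g$ exactly on $S_l$. Hence $\rho(z^l,D)\ge\mu(S_l)-\eta$. Summing over $l$,
\begin{equation}\label{e:add}
|\mu(S_1)+\mu(S_2)+\mu(S_3)-1|\le3\eta .
\end{equation}
A nonnegative function with $\mu(\emptyset)=0$ that satisfies \eqref{e:add} with $\eta=0$ is a probability measure: compare the partitions $(S_1,S_2,S_3)$ and $(S_1\cup S_2,\emptyset,S_3)$. By compactness of $[0,1]^{2^n}$, we may therefore choose $\eta\le\delta/2$, depending only on $n$ and $\delta$, so that every solution is within $\delta/2$ of a probability measure.
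\end{proof}

\subsection{A market containing many copies}

Let $C$ be attainable. Given data $d$, let $s^d_{im}$ be the share of type $i$ whose favorite is option $m$. We seek $\alpha$ such that
\begin{equation}\label{e:goal}
\Big(\sum_i\alpha_is^d_{im}\Big)_m\in C(d)
\end{equation}
for every $d$. Each such condition defines a closed subset of $\Delta(I)$. By compactness it suffices to satisfy finitely many of them. Fix a finite family of data and a positive integer $H$.

For each $d$ in the family, choose a Borel matrix-valued function $x^d$ on $\Omega$ with the distributions specified by $d$. Do so separately conditional on each favorite, so that the consumers of type $i$ with favorite $m$ form an interval of length $s^d_{im}$. After a change on a null set, every value $x=x^d(\omega)$ has zero diagonal, has entries in a common interval $(-R,R)$, and describes a ranking with a unique favorite. Here option $l$ is ranked above $l'$ exactly when $x_{lm}<x_{l'm}$, whichever column $m$ is used.

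For $h\in[H]$ let $x^{d,h}(i,t)=x^d(i,t+h/H\bmod1)$. This function has the same distributions as $x^d$. Let $S^{d,h}_m$ be the set of consumers whose favorite under $x^{d,h}$ is $m$. These sets and the types generate a finite partition of $\Omega$ into groups $g=1,\dots,n$. Take $N$ from Lemma~\ref{l:ramsey}, with $\delta=1/H$.

We construct a market with two kinds of goods. Each utility function interpolates linearly between the point $(-R,0)$ and the points listed below, and has slope one elsewhere. Let $\omega$ belong to group $g$.
\begin{itemize}
\item There is a good for each $z\in[N]^n$. Its utility passes through $(0,z_g)$.
\item There is a good for each $(d,h,A,m)$. Here $m$ is an option of $d$, and $A$ specifies four elements $A_g^1<\dots<A_g^4$ of $[N]$ for each group. With $x=x^{d,h}(\omega)$, put
\[
\lambda_l=\begin{cases}A_g^3+\frac12&\text{if $l$ is the favorite},\\[2pt] A_g^1+\frac{R-x_{l1}}{2R}&\text{otherwise}.\end{cases}
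\]
The utility of this good passes through $(-x_{lm},\lambda_l)$ for every $l$.
\end{itemize}
Both $-x_{lm}$ and $\lambda_l$ represent the consumer's ranking of the options $l$. So the utilities are well defined and strictly increasing.

To each good attach the policy with coordinate $0$ for that good and $-2R$ for all others. After a transfer of absolute value less than $R$, this good has positive utility and all others have negative utility. Thus policy $z$ gives utility $z_g$ to group $g$. The policies $a^m$ attached to a fixed $(d,h,A)$ satisfy
\[
v(a^m-x_{lm}|\omega)=\lambda_l=v(a^l|\omega).
\]
They therefore form a menu $D^{d,h,A}$ with welfare data $d$.

\subsection{Recovering the weights}

Take a coherent planner that meets $C$ on this finite set of policies. Apply Lemma~\ref{l:ramsey} to its restriction to $[N]^n$. This gives $\beta$ and a subgrid, from each side of which we select four elements to form $A$.

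Fix $d$, $h$ and $m$. Let $(z_g^-,z_g^+)$ be $(A_g^3,A_g^2)$ for groups inside $S_m^{d,h}$, and $(A_g^1,A_g^4)$ for the other groups. Then $a^m$ dominates $z^-$, and $z^+$ dominates every other member of $D^{d,h,A}$. Lemmas~\ref{l:sand} and~\ref{l:ramsey} give
\[
\rho(a^m,D^{d,h,A})\ge r(z^-,z^+)\ge\beta(S_m^{d,h})-1/H .
\]
Here we regard $\beta$ as a measure on $\Omega$, by placing the mass of each group on one of its members. Let $\alpha_i$ be the mass that $\beta$ gives to type $i$.

A given consumer of type $i$ belongs to $S_m^{d,h}$ for a fraction at least $s_{im}^d-1/H$ of the rotations $h$. Average the planner's choice probabilities over $h$. By convexity, the result is a vector $\pi^d\in C(d)$, and
\[
\pi^d_m\ge\sum_i\alpha_is^d_{im}-2/H\qquad\text{for all }m.
\]
Let $H\to\infty$ along a subsequence on which $\alpha$ and all the $\pi^d$ converge. Both sides of the limiting inequalities sum to one over $m$, so they are equalities. Since $C(d)$ is closed, \eqref{e:goal} follows.\qed

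\section{Proof of Theorem~\ref{t:two}}\label{a:two}

\subsection{Preliminary lemmas}

The two lemmas in this subsection allow the $w_i$ to be affine. In formulas involving a consumer, $w$ means the function of that consumer's type.

\begin{lemma}\label{l:build}
Let $R>0$. For each $l$ in a finite set, let $c^l$ be a step function and $e^l$ a bounded Borel function on $\Omega$. There is a $w$-market with distinct policies $a^l$ such that
\[
v(a^l+t|\omega)=w(c^l(\omega)+t)+e^l(\omega)\qquad\text{for all $\omega$ and }|t|\le R .
\]
\end{lemma}

\begin{proof}
Partition $\Omega$ into groups on which every $c^l$ is constant, and introduce a good $(l,g)$ for each index and group. Let $\varepsilon_{(l,g)}$ equal $e^l$ on group $g$ and $-L$ elsewhere. Let $a^l$ have coordinate $c^l_g$ at each good $(l,g)$, and $-L$ at all other goods. Strictly increasing concave functions are unbounded below. So for large $L$, group $g$ buys $(l,g)$ under $a^l+t$ whenever $|t|\le R$.
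\end{proof}

We refer to $a^l$ as the policy $(c^l,e^l)$, and always take $R$ larger than the compensating variations being computed. One case is used repeatedly. Given a partition into $n$ groups, identify vectors in $\R^n$ with step functions. For a finite $\Gamma\subset\R^n$, the policies $(z,0)$ with $z\in\Gamma$ satisfy $\CV(z,z')=z'-z$. We call this a \emph{grid market} on $\Gamma$.

\begin{lemma}\label{l:basic}
Let $T$ be $\tau$-supported on $w$-markets. Then $T(0)=0$, $T(x+t)=T(x)+t$, and $x\le x'$ implies $T(x)\le T(x')$. In particular, $T$ is continuous in the supremum norm. If $x=\CV(a,b)$, the supporting planner satisfies
\begin{equation}\label{e:sign}
T(x)<0\ \Longrightarrow\ r(a,b)\ge\tau\ \Longrightarrow\ T(x)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:sand}, $r(a,b-t)$ is nondecreasing in $t$. This gives \eqref{e:sign}. The Pareto property gives $\CV^{\rho,\tau}(a,a)=0$, so $T(0)=0$.

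Given $x$ and $x'$, use Lemma~\ref{l:build} to construct
\[
b=(0,0),\qquad a=(0,w(-x)-w(0)),\qquad a'=(0,w(-x')-w(0)).
\]
Then $\CV(a,b)=x$ and $\CV(a',b)=x'$. Replacing $b$ with $b+t$ adds $t$ to both the individual and the stochastic compensating variations, so $T(x+t)=T(x)+t$. If $x<x'$ everywhere, then $a$ dominates $a'$. Lemma~\ref{l:sand} gives $r(a,b-t)\ge r(a',b-t)$ for all $t$, and hence $T(x)\le T(x')$. If only $x\le x'$, apply this to $x'+\delta$ and let $\delta\downarrow0$.
\end{proof}

\subsection{Only the signs of gains matter}

Suppose now that no $w_i$ is affine. We claim that, for step functions $x,x',c,c'$,
\begin{equation}\label{e:move}
\left.\begin{array}{l}T(x)>0,\\ w(c'+x')-w(c')>w(c+x)-w(c)\text{ everywhere}\end{array}\right\}\ \Longrightarrow\ T(x')>0 .
\end{equation}
For small $\delta>0$, construct the policies
\begin{align*}
a&=(c,-w(c)),& b&=(c+x,-w(c)),\\
a'&=(c',-w(c')-\delta),& b'&=(c'+x'-\delta,-w(c')-\delta).
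\end{align*}
Then $a$ dominates $a'$ and $b'$ dominates $b$. Also $\CV(a,b)=x$ and $\CV(a',b')=x'-\delta$. By Lemma~\ref{l:sand} and \eqref{e:sign}, $r(a',b')\le r(a,b)<\tau$. Hence $T(x'-\delta)\ge0$, which proves \eqref{e:move}.

Fix a finite partition into groups, each contained in one type. Fix the gains $x_{-g}$ of all groups but $g$. By Lemma~\ref{l:basic}, the set of $x_g$ with $T(x)>0$ has the form $(s,\infty)$, where $s\in[-\infty,\infty]$.

Suppose that $s$ is finite and nonzero. For the type of group $g$, the increment $w(c+s)-w(c)$ is not constant in $c$. Otherwise the monotone right derivative of $w$ would be periodic, and $w$ would be affine. By continuity there are $c_g$, $c'_g$ and $\delta>0$ with
\[
w(c'_g+s)-w(c'_g)>w(c_g+s+\delta)-w(c_g).
\]
For small $\delta'>0$ we have $T(s+\delta,x_{-g}-\delta')>0$. Apply \eqref{e:move}, with $c=c'=0$ in the other groups. It gives $T(s,x_{-g})>0$, a contradiction.

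Thus $s\in\{-\infty,0,\infty\}$. Changing one group at a time, we find that a step function $x$ with nonzero values has $T(x)>0$ if and only if $T(\operatorname{sign}x)>0$. The latter depends only on the vector of \emph{loser shares} $\ell=(P_i(x<0))_{i\in I}$. Let $\mathcal R\subseteq[0,1]^I$ be the set of loser shares for which $T(x)\le0$. For these shares $T(x)<0$, since $x+\delta$ has the same signs as $x$ when $\delta$ is small.

\subsection{Connecting the measure to a standard}

Consider the following standard. On an untied pair $(a,b)$ whose compensating variation has loser shares $\ell$, require $r(a,b)\ge\tau$ if $\ell\in\mathcal R$, and $r(a,b)\le\tau$ otherwise. Leave other menus unrestricted.

This standard is attainable. Given a finite set of policies in any market, group consumers by their type and their ranking of the set. Break the ties in each group's ranking, and let $z^a_g$ be the position of policy $a$ from the bottom. Take a planner supporting $T$ in a grid market on the vectors $z^a$, and transfer it to the original policies. Strict preferences are preserved by $a\mapsto z^a$. So the transferred planner is coherent, and untied pairs keep their loser shares. It meets the standard by \eqref{e:sign}.

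Every $\ell\in[0,1]^I$ arises from an untied pair. Theorem~\ref{t:one} therefore gives $\alpha$ such that $\alpha\cdot\ell\ge\tau$ on $\mathcal R$ and $\alpha\cdot\ell\le\tau$ off $\mathcal R$.

Let $x$ be bounded, with distributions $G$. Fix $t$, $\delta>0$ and $L>\sup|x-t|$. If $G_\alpha(t)<\tau$, let $x'$ equal $-L$ on $\{x\le t\}$ and $\delta$ elsewhere. Its loser shares are outside $\mathcal R$, and $x'\le x-t+\delta$. Hence $T(x)>t-\delta$. If $G_\alpha(t)>\tau$, let $x'$ equal $-\delta$ on $\{x\le t\}$ and $L$ elsewhere. Its loser shares are in $\mathcal R$, and $x'\ge x-t-\delta$. Hence $T(x)\le t+\delta$. This proves \eqref{e:quant}.

If $\alpha'\ne\alpha$, there is $\ell$ near $(\tau,\dots,\tau)$ with $\alpha\cdot\ell<\tau<\alpha'\cdot\ell$. For gains $\pm1$ with these loser shares, \eqref{e:quant} gives $T=1$ under $\alpha$ and $T=-1$ under $\alpha'$. So $\alpha$ is unique.

For the converse, the planner $\rho_\alpha$ has $G_\alpha(t-)\le r(a,b-t)\le G_\alpha(t)$. Its stochastic compensating variation is therefore the left side of \eqref{e:quant}.\qed

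\section{Proofs of Proposition~\ref{p:dilute} and Theorem~\ref{t:three}}\label{a:three}

\subsection{Selecting a stable threshold}

Consider nondecreasing sequences $f:\Z\to\{0,\dots,M\}$. Say that $f'$ is \emph{adjacent} to $f$ if $f(j-1)\le f'(j)\le f(j+1)$ for all $j$. An \emph{$(M,J,\eta)$-selector} is a random function $\sigma$ of such sequences with two properties:
\begin{itemize}
\item $f(-J)\le\sigma(f)\le f(J)$ always;
\item for each $f$, with probability at least $1-\eta$, we have $\sigma(f')=\sigma(f)$ simultaneously for all $f'$ adjacent to $f$.
\end{itemize}

\begin{lemma}\label{l:select}
For positive integers $M$ and $J$ there is an $(M,J,M/J)$-selector. If there is an $(M,J,\eta)$-selector, then there is a $(2^M-1,\,3J,\,\eta+6/J)$-selector.
\end{lemma}

\begin{proof}
For the first claim, draw $j$ uniformly from $\{-J,\dots,J\}$ and return $f(j)$. The second property can fail only if $f(j-1)\neq f(j+1)$, which happens for at most $2M$ values of $j$.

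For the second claim, let $f$ take values in $\{0,\dots,2^M-1\}$. A \emph{block of height $h$} is a set $\{m2^h,\dots,(m+1)2^h-1\}$. For $j\ge0$, let $h_f(j)$ be the least height of a block containing both $f(-j)$ and $f(j)$. For $j<0$ let $h_f(j)=0$. Then $h_f$ is nondecreasing, with values in $\{0,\dots,M\}$. If $f'$ is adjacent to $f$ and $j\ge1$, then
\begin{equation}\label{e:nest}
[f(-j+1),f(j-1)]\subseteq[f'(-j),f'(j)]\subseteq[f(-j-1),f(j+1)].
\end{equation}
It follows that $h_{f'}$ is adjacent to $h_f$.

Apply the given selector to $j\mapsto h_f(j+J+1)$. It returns a height $h$ with $h_f(1)\le h\le h_f(2J+1)$. Let $B$ be the block of height $h$ containing $f(0)$. It contains $f(-1)$ and $f(1)$, and hence $f'(0)$ for every adjacent $f'$. So, with probability at least $1-\eta$, all adjacent sequences yield the same block $B$.

Let $Q$ consist of the endpoints of $B$ and, if $h>0$, the first point of its second half. The interval $[f(-2J-1),f(2J+1)]$ meets $Q$. Indeed, it contains $f(0)\in B$, so if it is not inside $B$ it contains an endpoint. If it is inside $B$, then $h_f(2J+1)=h$. In that case either $B$ is a single point or the interval meets both halves of $B$.

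Finally, draw $j$ uniformly from $\{2J+1,\dots,3J\}$, and return the least point of $Q(j)=Q\cap[f(-j),f(j)]$. By \eqref{e:nest}, an adjacent sequence with the same block returns the same point unless $Q(j-1)\ne Q(j+1)$. Since $|Q|\le3$, this happens for at most six values of $j$.
\end{proof}

Using the first claim once and the second twice, we obtain a selector with parameters
\begin{equation}\label{e:sel}
\big(2^{2^M-1}-1,\ 9J,\ (M+8)/J\big).
\end{equation}

\subsection{Proof of Proposition~\ref{p:dilute}}

Put
\[
M=\lceil2\log_2N\rceil,\qquad J=\lceil(\ln N)^2\rceil,\qquad W=9J,\qquad K=(k_N+1)(2W+1),
\]
and let $\eta_N=(M+8)/J+2K/N$. Then $\eta_N\to0$. For large $N$ we have $W+1\le K\le N$ and $|\Gamma_N|\le2^{2^M-1}-1$.

Draw $z$ uniformly from $[0,N]^N$, and independently draw a coordinate $g$ uniformly from $[N]$. Let $e_g$ be the corresponding unit vector, and put
\[
a=\lfloor z\rfloor+W+1,\qquad b=\lfloor z\rfloor+Ke_g-W .
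\]
Both points lie in $\Gamma_N$, and $b-a$ is $2W+1$ times a permutation of $(k_N,-1,\dots,-1)$. We show that, for each fixed order, $b\succ a$ with probability at most $\eta_N$. Averaging over orders then proves the proposition.

Let $U:\Gamma_N\to\{1,\dots,|\Gamma_N|\}$ give the rank in the order, from the bottom. For $y\in\R^N$, let $\bar U(y)$ be the largest value of $U$ at a grid point that is at most $y$ in every coordinate, or $0$ if there is none. The sequence $f_y(j)=\bar U(y+j)$ is nondecreasing, and $f_{y'}$ is adjacent to $f_y$ when $\|y-y'\|_\infty\le1$. Draw the selector $\sigma$ of \eqref{e:sel} independently, and set $\chi(y)=\sigma(f_y)$.

If $\chi(z+Ke_g)=\chi(z)$, then
\[
U(b)\le\bar U(z+Ke_g-W)\le\chi(z)\le\bar U(z+W)<U(a).
\]
The last inequality holds because $a$ exceeds $z+W$ in every coordinate. It remains to bound the probability that $\chi(z+Ke_g)\ne\chi(z)$.

For each realization of $\sigma$, define
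\[
\varphi(y)=\min\big\{1,\ \inf\{\|y-y'\|_\infty:\chi(y')\neq\chi(y)\}\big\}.
\]
This function is $1$-Lipschitz in the supremum norm. For two points with the same value of $\chi$, this is the triangle inequality. For two points with different values, both values of $\varphi$ lie between zero and the distance between the points. By Rademacher's theorem, $\sum_g|\partial_g\varphi|\le1$ almost everywhere.

The event $\varphi(z)<1$ has probability at most $(M+8)/J$, and the event $z_g>N-K$ has probability $K/N$. Suppose that neither occurs and that $\chi(z+Ke_g)\ne\chi(z)$. The segment from $z$ to $z+Ke_g$ then lies in $[0,N]^N$. It contains a point at which $\chi$ is not locally constant, and $\varphi$ vanishes there. Therefore
\[
\int_0^K|\partial_g\varphi(z+se_g)|\,ds\ge1 .
\]
Given $\sigma$ and $g$, Fubini's theorem bounds the probability of this last case by $K\,\E_z|\partial_g\varphi(z)|$. The average of this bound over $g$ is at most $K/N$. The three bounds add up to $\eta_N$.\qed

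\subsection{Proof of Theorem~\ref{t:three}, part (1)}

For $p=1$, use the weighted utilitarian. Otherwise let $q=p-1\in(0,1]$. We define a $\sigma$-finite measure $\nu$ on \emph{tests}, each of which gives a score to every policy. A test involves a uniformly distributed consumer $\omega$.
\begin{itemize}
\item If $q=1$, the score of $a$ is the indicator of $v(a|\omega)>\theta$, where $\theta$ has Lebesgue measure on $\R$.
\item If $q<1$, the score is $\lfloor\theta+v(a|\omega)/s\rfloor$, where $\theta$ is uniform on $[0,1)$ and $s>0$ has measure $q(1-q)s^{q-1}\,ds$.
\end{itemize}
For $q<1$ and $t\ge0$ we have $\int_0^\infty\min\{1,t/s\}\,q(1-q)s^{q-1}\,ds=t^q$. So in both cases the tests that score $a$ above $b$ have measure
\[
\E\big(v(a)-v(b)\big)_+^q .
\]
This is finite, since $v(b)-v(a)=\CV(a,b)$ in a quasilinear market.

Let tests arrive over time as a Poisson process with intensity $\nu$. Rank two policies by the first test that scores them differently. If there is no such test, use a fixed order. On a finite set of policies the relevant tests arrive at a finite rate, and the ranking is lexicographic. It is thus almost surely a linear order. With $x=\CV(a,b)$, competition between independent Poisson arrivals gives
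\[
r(a,b-t)=\frac{\E(t-x)_+^q}{\E(t-x)_+^q+\E(x-t)_+^q},
\]
unless $x=t$ almost everywhere. In particular, the planner is Paretian. The ratio is at least $\tau$ exactly when $(1-\tau)\E(t-x)_+^q\ge\tau\E(x-t)_+^q$. This says that \eqref{e:loss}, with $\kappa=\tau$, has a nonnegative derivative at $t$. The infimum of such $t$ is the minimizer of \eqref{e:loss}, and a single exceptional value of $t$ does not affect it.\qed

\subsection{Proof of Theorem~\ref{t:three}, part (2)}

\head{Step 1: concentrated gains.} Divide the population into $N$ equal groups. Let $x_N$ equal $k_N$ on one group and $-1$ on the others. Apply Proposition~\ref{p:dilute} to the supporting planner in a grid market on $\Gamma_N$. For large $N$ it gives $r(a,b)\ge1-\eta_N\ge\tau$ and $r(b,a)\le\eta_N<\tau$. Since $T$ is unit-free, \eqref{e:sign} yields
\begin{equation}\label{e:conc}
T(x_N)\le0\le T(-x_N).
\end{equation}
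Let $s>0>t$, and take $N$ large. The function equal to $s$ on the one group and $t$ elsewhere is at most $|t|x_N$, so it has $T\le0$. The function equal to $t$ on that group and $s$ elsewhere is at least $\frac s2(1-x_N)$, so it has $T>0$. Thus both $T>0$ and $T\le0$ occur among distributions with support exactly $\{s,t\}$.

\head{Step 2: an additive score.} Let $S\subset\R\setminus\{0\}$ be finite and contain $\pm1$. By consistency, $\{T>0\}$ and $\{T\le0\}$ partition $\Delta(S)$ into nonempty convex sets. Separating them gives a nonzero $\psi:S\to\R$ such that
\begin{equation}\label{e:score}
T(G)>0\ \Longrightarrow\ \int\psi\,dG\ge0,\qquad T(G)\le0\ \Longrightarrow\ \int\psi\,dG\le0 .
\end{equation}
Point masses show that $\psi$ is nonnegative on gains and nonpositive on losses. By Step~1, if $\psi$ vanishes at one gain then it vanishes at all losses, and conversely. Hence $\psi$ vanishes nowhere.

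For $s>0>t$, the ratio $\psi(s)/\psi(t)$ is determined by the mixture of $s$ and $t$ at which $T$ becomes positive. So $\psi$ is unique up to a positive factor. With a common normalization, the functions for different sets $S$ agree. They define $\psi$ on $\R\setminus\{0\}$, and \eqref{e:score} holds for all finitely supported distributions on this set.

The function $\psi$ is nondecreasing. Otherwise there are $s<s'$ of the same sign with $\psi(s)>\psi(s')$. Mix each with the same point of the opposite sign, in the same proportion, so that the first integral is positive and the second negative. By \eqref{e:score}, this contradicts the monotonicity of $T$.

Since $T$ is unit-free, $s\mapsto\psi(\lambda s)$ also satisfies \eqref{e:score}. Hence $\psi(\lambda s)=m(\lambda)\psi(s)$, where $m$ is positive, multiplicative and nondecreasing. So $m(\lambda)=\lambda^q$ for some $q\ge0$. After rescaling,
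\[
\psi(s)=\kappa s^q\quad(s>0),\qquad\psi(s)=-(1-\kappa)|s|^q\quad(s<0),
\]
with $\kappa\in(0,1)$. Now \eqref{e:conc} gives $\kappa k_N^q\le(1-\kappa)(N-1)$ for all large $N$. Therefore $q\le1$. Put $p=q+1$ and $\psi(0)=0$.

\head{Step 3: general distributions.} Let $x$ be bounded. If $t>T(x)$, continuity gives a step function $x'\ge x-t$ with nonzero values and $T(x')<0$. Then $\E\psi(x-t)\le\E\psi(x')\le0$. In the same way, $t<T(x)$ implies $\E\psi(x-t)\ge0$. The convex function \eqref{e:loss} has derivative $-p\,\E\psi(x-t)$ at almost every $t$. So $T(x)$ minimizes it.

\head{Step 4: even odds.} Suppose that $\tau=1/2$ and $\kappa\neq1/2$. Take $2n$ equal groups. Let $Y$ be the set of vectors in $[-1,1]^{2n}$ with at least $n-1$ coordinates equal to $1$ and at least $n-1$ equal to $-1$. Note that $Y=-Y$. Choose $n$ large and $\gamma\in(0,1)$ small. Then $\E\psi(x\pm\gamma)$ has the sign of $2\kappa-1$ for all $x\in Y$. By Step~3, $T\ge\gamma$ on $Y$ if $\kappa>1/2$, and $T\le-\gamma$ on $Y$ if $\kappa<1/2$.

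In the first case, take $x\in Y$ and a grid market on $\{x,-x\}$. By \eqref{e:sign}, both $r(x,-x)$ and $r(-x,x)$ are less than $1/2$, which is impossible.

In the second case, let $x^0$ have $n$ coordinates equal to $1$ and $n$ equal to $-1$. Continuously exchanging one pair of coordinates at a time gives a path in $Y$ from $x^0$ to $-x^0$. Choose points $x^0,\dots,x^L=-x^0$ on the path, with consecutive points less than $\gamma/2$ apart in the supremum norm. Put $y^l=x^l+\gamma/2$, and take a grid market on all the points $\pm x^l$ and $\pm y^l$.

Let $F(z)$ be the event that the planner's random order ranks $z$ above $-z$. For $z=x^l$ or $z=y^l$, both $T(z)$ and $T(-z)$ are negative. So \eqref{e:sign} shows that $F(z)$ has probability exactly $1/2$. By the Pareto property, $F(x^l)$ and $F(x^{l+1})$ are both contained in $F(y^l)$, up to null sets. These three events therefore coincide almost surely. It follows that $F(x^0)=F(-x^0)$ almost surely. But these events are disjoint and each has probability $1/2$. Hence $\kappa=1/2$.\qed

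\end{document}
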